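\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{theorem*}{Theorem}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BT{\mathbb T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[A short proof of the vanishing identity]
{A short proof of the vanishing identity for once-punctured torus bundles
with tunnel number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Gang, Kim and Yoon conjectured that the inverse adjoint Reidemeister torsions
  of a one-cusped hyperbolic $3$-manifold add up to zero over a generic level set
  of the trace of any slope. Tran and Yamaguchi proved this for the hyperbolic
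  once-punctured torus bundles with tunnel number one. We give a short proof of
  their theorem. One explicit differential form on the character variety encodes
  the torsions of all slopes, and the identity follows from a single application
  of the residue theorem.
\end{abstract}

\maketitle

\section{Introduction}
The physics of wrapped M5-branes led D.~Gang, S.~Kim and S.~Yoon to predict a
relation among the values of the adjoint Reidemeister torsion. We write
$\BT_{M,\gamma}(\rho)$ for this torsion, taken with respect to a slope $\gamma$
and an irreducible representation $\rho\colon\pi_1(M)\to\SL_2(\BC)$, and
$\tr_\gamma$ for the function $[\rho]\mapsto\tr\rho(\gamma)$ on the character
variety of irreducible representations.

\begin{conjecture*}[{\cite[Conjecture 1.1]{GKY}}]
  Let $M$ be a compact $3$-manifold with torus boundary and hyperbolic interior.
  If every component of the character variety of irreducible representations is a
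  curve, then for every slope $\gamma$ and generic $c\in\BC$,
  \[
  \sum_{[\rho]\in\tr_\gamma^{-1}(c)}\frac{1}{\BT_{M,\gamma}(\rho)}=0 .
  \]
\end{conjecture*}

The figure eight knot was treated in~\cite{GKY}. Yoon then settled the hyperbolic
twist knots~\cite{Yoon} and, for the meridian, the hyperbolic two-bridge
knots~\cite{Yoon2}. For closed manifolds see~\cite{Wakijo}, and for the companion
integrality conjecture see~\cite{TeY,TTY}. Our aim is a short proof of the main
theorem of Tran and Yamaguchi~\cite[Theorem~6.1]{TY}.

\begin{theorem*}[Theorem~\ref{thm:main}]
  Every hyperbolic once-punctured torus bundle with tunnel number one satisfies
  the vanishing identity for every slope.
\end{theorem*}

These bundles form a family $M_n$ with $|n|>2$. The proof in~\cite{TY} writes the
torsion of $\gamma=\mu^p\lambda^q$ as a Jacobian determinant, expands an
eigenvalue of $\rho(\gamma)$ in Chebyshev polynomials, and controls the resulting
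denominators through the common factors of four auxiliary families of
polynomials. It has four cases, according to the parity of $p$ and the number of
components of the character variety. When there are two components, the sum over
each is evaluated separately.

We show instead that
\[
\frac{d\tr_\gamma}{\BT_{M_n,\gamma}}=U_\gamma\,\Omega ,
\]
where $\Omega$ is an explicit $1$-form independent of $\gamma$, and $U_\gamma$ is
a polynomial function with $\tr_\gamma^2-4=U_\gamma^2(\tr_\mu^2-4)$. The inverse
torsions are then residues of $U_\gamma\Omega/(\tr_\gamma-c)$. This form has no
other poles, except where two components cross, and there the residues on the two
branches are opposite. No formula for $U_\gamma$ is needed beyond
$\gamma=\lambda$, and the integers $p$ and $q$ play no role.

Several ingredients come from earlier work. The use of residues for this
conjecture is due to~\cite{GKY,Yoon}. The character varieties were found by Baker
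and Petersen~\cite{BP}. The relation $xt=yz$ and the formula~\eqref{eq:tau} below
are in~\cite[Section~3]{TY}, and Proposition~\ref{prop:form} is a counterpart of
the Jacobian formula in~\cite[Section~5]{TY}. The cancellation between the
components, and a degree estimate based on a version of~\eqref{eq:square}, appear
in~\cite[Section~6]{TY}. Torsion was viewed as a differential form by Johnson,
Witten, Dubois and March\'e, among others; see B\'enard~\cite{Benard}, who relates
the poles of that form to singularities of the character variety. We prove what we
need of all this. Apart from classical facts, we quote only the list of the
manifolds and two general formulas of Porti, both of which are also the starting
point of~\cite{TY}.

\section{Preliminaries}
\subsection{The fundamental groups}
Let $T$ be a once-punctured torus, with $\pi_1(T)=\langle\beta,\beta'\rangle$.
By~\cite{BJK,BP}, the hyperbolic once-punctured torus bundles with tunnel number
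one are, up to orientation, the mapping tori $M_n$, $|n|>2$, with monodromy
\[
\phi(\beta)=\beta\beta',\qquad \phi(\beta')=\beta'(\beta\beta')^{-n-2}.
\]
We fix such an $n$. The group $\pi_1(M_n)$ is obtained from $\pi_1(T)$ by
adjoining $\mu$ with $\mu g\mu^{-1}=\phi(g)$, and $\pi_1(\partial M_n)$ is
generated by $\mu$ and $\lambda=\beta'\beta\beta'^{-1}\beta^{-1}$. Setting
$\mu=\beta\alpha$, we get $\beta'=\alpha\beta\alpha^{-1}\beta^{-1}$ and
\[
\pi_1(M_n)=\langle\alpha,\beta\mid\alpha\beta^{-n}\alpha=\beta\alpha^2\beta\rangle .
\]

\subsection{Review of the character varieties}
Put
\[
x=\tr_\alpha,\quad y=\tr_\beta,\quad z=\tr_{\alpha\beta}=\tr_\mu,\quad
t=\tr_{\beta'}=x^2+y^2+z^2-xyz-2 .
\]
By the classical theorem of Fricke and Vogt, the trace of any word in
$\alpha,\beta$ is a polynomial in $x,y,z$, and these coordinates identify the
conjugacy classes of irreducible pairs in $\SL_2(\BC)$ with
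$\{t\neq2\}\subset\BC^3$. Since $\beta\beta'$ is conjugate to $\beta$ in
$\pi_1(M_n)$, the commutator $\lambda$ has trace
\begin{equation}\label{eq:trlambda}
  \tr_\lambda=2y^2+t^2-y^2t-2=2+(2-t)(y^2-t-2).
\end{equation}

Let $f_k=f_k(y)$ be the Chebyshev polynomial with
$f_k(b+b^{-1})=(b^k-b^{-k})/(b-b^{-1})$. It has degree $|k|-1$ for $k\neq0$. We
have $f_{k+1}+f_{k-1}=yf_k$ and $f_k^2-f_{k-1}f_{k+1}=1$, and
$B^k=f_kB-f_{k-1}I$ for $B\in\SL_2(\BC)$ of trace $y$. Taking $b=\sqrt{-1}$ gives
\begin{equation}\label{eq:atzero}
  f_n(0)=0,\quad f_n'(0)=n/2,\quad f_{n+1}(0)=-1
  \qquad\text{if } n\equiv2\pmod 4 .
\end{equation}

\begin{lemma}[cf.~{\cite[Proposition~5.23]{BP}}]
  The irreducible characters of $\pi_1(M_n)$ are the points with $t\neq2$ of the
  set $X\subset\BC^3$ defined by
  \begin{equation}\label{eq:X}
    x^2=1-f_{n-1},\qquad xz=y-f_n,\qquad x(f_{n+1}-1)=zf_n .
  \end{equation}
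  On $X$ we also have
  \begin{equation}\label{eq:rel}
    f_{n+1}=t+1-z^2,\qquad xt=yz,\qquad tf_n=y(f_{n+1}-1).
  \end{equation}
\end{lemma}
\begin{proof}
  Let $(A,B)$ be an irreducible pair with coordinates $(x,y,z)$. By the
  Cayley--Hamilton theorem, $ABA=zA+B-yI$, $BAB=zB+A-xI$ and
  $B^{-n}=f_{n+1}I-f_nB$. Hence
  \[
  AB^{-n}A-BA^2B=\big(x(f_{n+1}-1)-zf_n\big)A+(y-f_n-xz)B+(x^2-1+f_{n-1})I .
  \]
  As $A$ and $B$ do not commute, $A,B,I$ are linearly independent. This
  proves the first assertion. Substituting $f_{n-1}=1-x^2$ and $f_n=y-xz$ into
  $f_{n+1}=yf_n-f_{n-1}$ gives $f_{n+1}=t+1-z^2$. The last equation
  of~\eqref{eq:X} then reads $xt=yz$, and so $tf_n=ty-txz=y(t-z^2)$.
\end{proof}

\begin{lemma}\label{lem:roots}
  The roots of $1-f_{n-1}$ are simple and nonzero, except that $0$ is a double
  root when $n\equiv2\pmod4$.
\end{lemma}
\begin{proof}
  The values $y=\pm2$ are not roots, since $|f_{n-1}(\pm2)|=|n-1|\geq2$. Elsewhere
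  $b$ is a local coordinate, where $y=b+b^{-1}$, and
  \[
  f_{n-1}-1=\frac{(b^n+1)(b^{n-2}-1)}{b^{n-1}(b-b^{-1})} .
  \]
  Each factor of the numerator has simple roots, and a common root has $b^2=-1$,
  that is, $y=0$. For $b^2=-1$, each factor vanishes if and only if
  $n\equiv2\pmod4$.
\end{proof}

Where $x\neq0$, the third equation of~\eqref{eq:X} follows from the other two,
because $(1-f_{n-1})(f_{n+1}-1)=(y-f_n)f_n$. So the closure $D$ of
$X\cap\{x\neq0\}$ is birational to the plane curve $x^2=1-f_{n-1}(y)$. The number
$2\cos(\pi/n)\neq0$ is a simple root of $1-f_{n-1}$ and a root of $f_n$. Hence $D$
is irreducible, and the function $t=yz/x=y(y-f_n)/(1-f_{n-1})$ on $D$ has a pole
at this value of $y$. By~\eqref{eq:rel} and~\eqref{eq:trlambda}, so do $z^2$ and
$\tr_\lambda$.

Where $x=0$, we have $f_{n-1}=1$ and $yz=0$. This leaves finitely many points and,
if $n\equiv2\pmod4$, the line $L=\{x=y=0\}$, on which $t=z^2-2$ and
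$\tr_\lambda=t^2-2$. For other $n$ we put $L=\emptyset$.

Thus $z$, $t$ and $\tr_\lambda$ are nonconstant on each component of $D\cup L$,
and $D\cup L$ agrees with the set of irreducible characters up to finitely many
points.

\subsection{General formulas for the torsion}\label{subsec:porti}
We abbreviate $\BT_{M_n,\gamma}$ to $\BT_\gamma$. Orientation conventions affect
the torsion only by a sign independent of $\rho$, which is irrelevant to the
vanishing identity. We fix this sign as in~\cite{TY}.

The traces $(x_1,x_2,x_3)$ of $\beta,\beta',\beta\beta'$ identify the character
variety of $\pi_1(T)$ with $\BC^3$, and $\phi$ induces a polynomial map $\Phi$ of
$\BC^3$. For a representation $\rho$ of $\pi_1(M_n)$, let $J$ be the Jacobian
matrix of $\Phi$ at the restricted character $(y,t,y)$, and put $\tau=3-\tr J$.
Suppose that $\rho$ is irreducible, $\tr_\lambda\neq\pm2$ and $\tau\neq0$. Near
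$[\rho]$, let $\xi_\gamma$ be the eigenvalue of $\gamma\in\pi_1(\partial M_n)$ on
a common eigenvector of the boundary group. We use the following results of Porti.
\begin{itemize}
\item (\cite[Section~4.5]{Porti}) The representation $\rho$ is $\lambda$-regular,
  so that $\BT_\lambda(\rho)$ is defined, and
  \begin{equation}\label{eq:porti}
    \BT_\lambda=\tau .
  \end{equation}
\item (\cite[Theorem~4.1]{Porti}; see also~\cite[Section~4.1.4]{GKY}) If
  $d\xi_\gamma\neq0$ at $[\rho]$, then $\BT_\gamma(\rho)$ is defined as well, and
  \begin{equation}\label{eq:change}
    \BT_\gamma=\frac{d\log\xi_\gamma}{d\log\xi_\lambda}\,\BT_\lambda .
  \end{equation}
\end{itemize}
(Regularity holds for the following reason. The eigenvalues of $J$ are
$1,\nu,\nu^{-1}$, so $\tau\neq0$ says that $1$ is simple. Its eigenline is
$H^1(M_n;\mathrm{Ad}\,\rho)$ by the Wang sequence, and the nonzero $J$-invariant
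covector $d\tr_\lambda$ cannot vanish on that line.)

\section{Adjoint Reidemeister torsion as a differential form}
We first compare the matrix of a boundary curve with that of the meridian.

\begin{lemma}\label{lem:U}
  For each $\gamma\in\pi_1(\partial M_n)$ there is $U_\gamma\in\BC[x,y,z]$ such
  that
  \begin{equation}\label{eq:U}
    \rho(\gamma)-\rho(\gamma)^{-1}=U_\gamma\cdot\big(\rho(\mu)-\rho(\mu)^{-1}\big)
  \end{equation}
  for all irreducible $\rho$ with $z\neq0$. We can take $U_\lambda=y^2z-xy-tz$,
  and on $X$ this satisfies
  \begin{equation}\label{eq:zU}
    zU_\lambda=t(y^2-t-2).
  \end{equation}
\end{lemma}
\begin{proof}
  Eq.~\eqref{eq:zU} follows from $y^2-t-2=xyz-x^2-z^2$ and $xt=yz$.

  The matrix $\rho(\mu)$ is not scalar, as $\mu$ and $\beta$ generate
  $\pi_1(M_n)$. The traceless matrix $\rho(\lambda)-\rho(\lambda)^{-1}$ commutes
  with it, and therefore equals $u\,(\rho(\mu)-\rho(\mu)^{-1})$ for some
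  $u\in\BC$. Multiply this equality by $\rho(\beta')$ and take traces. Since
  $\lambda^{-1}\beta'=\beta\beta'\beta^{-1}$ has trace $t$ and
  $\beta'\mu=\alpha\beta$ has trace $z$, we obtain
  \[
  t(\tr_\lambda-2)=uz(2-t).
  \]
  As $t\neq2$ and $z\neq0$, Eqs.~\eqref{eq:trlambda} and~\eqref{eq:zU} give
  $u=U_\lambda$.

  So~\eqref{eq:U} holds for the generators $\lambda$ and $\mu$, with $U_\mu=1$. It
  passes to inverses with $U_{\gamma^{-1}}=-U_\gamma$, and to products of
  commuting elements with
  $2U_{\gamma\delta}=U_\gamma\tr_\delta+U_\delta\tr_\gamma$.
\end{proof}

Squaring~\eqref{eq:U}, we see that on $D\cup L$
\begin{equation}\label{eq:square}
  \tr_\gamma^2-4=U_\gamma^2\,(z^2-4).
\end{equation}
Define a rational $1$-form on $D\cup L$ by
\[
\Omega=-\frac{dy}{x}\quad\text{on } D,\qquad\qquad
\Omega=-\frac{8\,dz}{nt+4}\quad\text{on } L .
\]

\begin{proposition}\label{prop:form}
  Let $\gamma$ be a slope. At all but finitely many of the points of $D\cup L$
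  where $d\tr_\gamma\neq0$, the torsion $\BT_\gamma$ is defined and
  \[
  \frac{d\tr_\gamma}{\BT_\gamma}=U_\gamma\,\Omega .
  \]
\end{proposition}
\begin{proof}
  In $\pi_1(T)$, the element $\beta'(\beta\beta')^{-k}$ has trace
  $x_1f_k(x_3)-x_2f_{k-1}(x_3)$. Hence
  \[
  \Phi(x_1,x_2,x_3)=\big(x_3,\ x_1f_{n+2}(x_3)-x_2f_{n+1}(x_3),\
  x_1f_{n+1}(x_3)-x_2f_n(x_3)\big),
  \]
  and so
  \begin{equation}\label{eq:tau}
    \tau=3+f_{n+1}+tf_n'-yf_{n+1}' .
  \end{equation}
  We claim that
  \begin{equation}\label{eq:claim}
    \tau\,U_\lambda\,\Omega=d\tr_\lambda .
  \end{equation}
  On $L$ we have $\tau=(nt+4)/2$ by~\eqref{eq:atzero}, and $U_\lambda=-tz$. Both
  sides of~\eqref{eq:claim} thus equal $4tz\,dz$.

  On $D$, differentiating $tf_n=y(f_{n+1}-1)$ eliminates the derivatives
  from~\eqref{eq:tau}:
  \[
  \tau\,dy=2(f_{n+1}+1)\,dy-f_n\,dt=2(t+2-z^2)\,dy-(y-xz)\,dt .
  \]
  By~\eqref{eq:zU} and $xt=yz$,
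  \begin{align*}
    (t+2-z^2)U_\lambda&=(t+2)(y^2z-xy-tz)-tz(y^2-t-2)=xy(t-2),\\
    (y-xz)U_\lambda&=x(y^2t-y^2-t^2)-xt(y^2-t-2)=x(2t-y^2).
  \end{align*}
  Since $d\tr_\lambda=2y(2-t)\,dy+(2t-y^2)\,dt$ by~\eqref{eq:trlambda}, we get
  $\tau U_\lambda\,dy=-x\,d\tr_\lambda$. This proves~\eqref{eq:claim}.

  As $\tr_\lambda$ is nonconstant on each component, \eqref{eq:claim} shows that
  $\tau U_\lambda\neq0$ outside a finite set. So the formulas of
  Subsection~\ref{subsec:porti} apply outside a finite set. By~\eqref{eq:U},
  \[
  d\tr_\gamma=(\xi_\gamma-\xi_\gamma^{-1})\,d\log\xi_\gamma
  =U_\gamma\,(\xi_\mu-\xi_\mu^{-1})\,d\log\xi_\gamma ,
  \]
  and likewise for $\lambda$. Where $d\tr_\gamma\neq0$, it now follows
  from~\eqref{eq:change}, \eqref{eq:porti} and~\eqref{eq:claim} that
  \[
  \frac{d\tr_\gamma}{\BT_\gamma}
  =U_\gamma\,\frac{(\xi_\mu-\xi_\mu^{-1})\,d\log\xi_\lambda}{\BT_\lambda}
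  =U_\gamma\,\frac{d\tr_\lambda}{\tau\,U_\lambda}=U_\gamma\,\Omega .\qedhere
  \]
\end{proof}

\section{Poles of the form $\Omega$}
Let $\widehat X=\widehat D\sqcup\widehat L$ be the disjoint union of the smooth
projective models of $D$ and $L$. A point of $\widehat X$ is \emph{ideal} if one
of $x,y,z$ has a pole there, and \emph{finite} otherwise.

\begin{lemma}\label{lem:poles}
  \leavevmode
  \begin{enumerate}
  \item If $n\not\equiv2\pmod4$, then $\Omega$ has no pole at a finite point. If
    $n\equiv2\pmod4$, then it has four, all simple. Over each of the two points
    $(0,0,z_0)$ with $z_0^2=2-4/n$ there is one on $\widehat D$ and one on
    $\widehat L$, and their residues are opposite.
  \item The quadratic differential $\Omega^2/(z^2-4)$ is holomorphic at every
    ideal point.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Consider a point of $\widehat D$ with $y\neq\infty$. If $x\neq0$, then
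  $\Omega=-dy/x$ is holomorphic there. Over a simple root of $1-f_{n-1}$ it is
  holomorphic too, because $x^2=1-f_{n-1}$ gives $\Omega=2\,dx/f_{n-1}'$.

  By Lemma~\ref{lem:roots}, only the double root $y=0$ for $n\equiv2\pmod4$
  remains. Over it lie two points of $\widehat D$, exchanged by
  $(x,z)\mapsto(-x,-z)$, and $y$ is a local coordinate at each.
  By~\eqref{eq:rel} and~\eqref{eq:atzero}, at these points $t=y(f_{n+1}-1)/f_n$
  takes the value $t_0=-4/n$, and $z^2=t+1-f_{n+1}$ takes the value $2-4/n\neq0$.
  So one of them lies over each $(0,0,z_0)$. Now
  \[
  \Omega=-\frac{t}{z}\,\frac{dy}{y}\quad\text{on }\widehat D,\qquad\qquad
  \Omega=\frac{2t_0\,dz}{z^2-z_0^2}\quad\text{on }\widehat L .
  \]
  Over $(0,0,z_0)$ these forms have simple poles with residues $-t_0/z_0$ and
  $t_0/z_0$. On $\widehat L$ there is no pole other than $\pm z_0$, not even at
  $z=\infty$. This proves~(1).

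  At an ideal point with $y\neq\infty$, the function $x$ is finite, so $z$ has a
  pole. We have just seen that $\Omega$ is holomorphic at such a point, so~(2)
  holds there. The points with $y=\infty$ lie on $\widehat D$, where
  by~\eqref{eq:X}
  \[
  \frac{\Omega^2}{z^2-4}=\frac{(dy)^2}{(y-f_n)^2-4(1-f_{n-1})} .
  \]
  Since $|n|>2$, the denominator has degree $2|n|-2\geq4$. As $(dy)^2$ has a pole
  of order $4$ at infinity on the $y$-line, the quotient is holomorphic there, and
  so is its pull-back to $\widehat D$.
\end{proof}

\section{Checking the vanishing identity}
\begin{theorem}\label{thm:main}
  Let $|n|>2$ and let $\gamma$ be any slope on $\partial M_n$. For all but
  finitely many $c\in\BC$,
  \[
  \sum_{[\rho]\in\tr_\gamma^{-1}(c)}\frac1{\BT_{M_n,\gamma}(\rho)}=0 .
  \]
\end{theorem}
\begin{proof}
  The curve $\widehat X$ and the character variety agree after finitely many
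  points are removed from each. So, by excluding finitely many $c$, we may assume
  the following: the zeros of $\tr_\gamma-c$ on $\widehat X$ are simple, they
  correspond bijectively to the characters in $\tr_\gamma^{-1}(c)$, and they avoid
  the ideal points, the poles of $\Omega$ and the exceptional points of
  Proposition~\ref{prop:form}. (If $\tr_\gamma$ is constant on a component, we
  exclude its value.) Consider the meromorphic form
  \[
  \eta=\frac{U_\gamma\,\Omega}{\tr_\gamma-c}
  \]
  on $\widehat X$. At a zero $[\rho]$ of $\tr_\gamma-c$, its residue is
  $U_\gamma\Omega/d\tr_\gamma=1/\BT_\gamma(\rho)$ by Proposition~\ref{prop:form}.

  At any other finite point, $U_\gamma/(\tr_\gamma-c)$ is holomorphic and its
  value depends only on $(x,y,z)$, because $U_\gamma$ and $\tr_\gamma$ are
  polynomials. By Lemma~\ref{lem:poles}(1), the residues of $\eta$ at these points
  vanish or cancel in pairs.

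  At an ideal point, use~\eqref{eq:square} to write
  \[
  \eta^2=\frac{\tr_\gamma^2-4}{(\tr_\gamma-c)^2}\cdot\frac{\Omega^2}{z^2-4} .
  \]
  The first factor is holomorphic there, whether or not $\tr_\gamma$ has a pole.
  So is the second, by Lemma~\ref{lem:poles}(2). Hence $\eta$ has no pole at an
  ideal point.

  The sum in the statement is therefore the sum of all residues of $\eta$ on the
  compact curve $\widehat X$, which is zero.
\end{proof}

\end{document}
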